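# Karoubi–Grothendieck–Witt theory is a Bott localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès et al. characterise Karoubi–Grothendieck–Witt theory $\mathbb{GW}$ and ultimately decorated L-theory $\mathrm L^{\langle-\infty\rangle}$ by universal properties among Karoubi-localising functors. They leave open whether these functors, or non-connective K-theory, are idempotent for Day convolution. We prove that all three are, and we extend the universal properties to a strictly larger class of functors, which is optimal. The reason is that the decoration filtration consists of the tensor powers of one invertible functor, so that $\mathbb{GW}$ arises by inverting a Bott element. We also compute the decoration tower of every Verdier-localising functor, and we show that Karoubi-localising approximations need not exist.

## 1. Introduction

Let $\mathrm{Cat^p}$ be the ∞-category of Poincaré ∞-categories. It is closed symmetric monoidal, with unit $\mathbf 1=(\mathrm{Sp^f},Ϙ^{\mathrm u})$ and internal hom $\mathrm{Fun}$. We omit Poincaré structures from the notation. Unless stated otherwise, a *functor* is any functor $\mathrm{Cat^p}\to\mathrm{Sp}$, and $\otimes$ of functors is Day convolution. Its unit is $\mathbb S[\mathrm{Pn}]$. We put $F^\natural(C)=F(C^\natural)$, where $C^\natural$ is the idempotent completion.

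### What was known

The main theorem of Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle [IV] gives an exact sequence $\mathbb K_{hC_2}\to\mathbb{GW}\to\mathrm L^{\langle-\infty\rangle}$ and two universal properties:

1. $\mathbb{GW}$ is the initial Karoubi-localising functor under $\mathbb S[\mathrm{Pn}]$.
2. $\mathbb{GW}$ is the initial lax symmetric monoidal Karoubi-localising functor.

Both hold for $\mathrm L^{\langle-\infty\rangle}$ after adding bordism invariance. These results are hermitian analogues of those of Blumberg–Gepner–Tabuada [BGT]. See [RSW] and [E] for later results on localising motives, and [HSV] for a multiplicative universal property of real K-theory.

For $\mathrm K$, $\mathrm{GW}$ and $\mathrm L$, the paper [IV] proves more: they are idempotent for Day convolution. For $\mathbb K$, $\mathbb{GW}$ and $\mathrm L^{\langle-\infty\rangle}$ this is left open [IV, Remarks 4.1.12, 4.1.18, 4.1.21]. The method used there fails because $\mathrm{Fun}(D,-)$ does not preserve Karoubi sequences. The same remarks leave open whether every functor has a Karoubi-localising approximation. I know of no later progress on either question.

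### New results

Call a functor $F$ **Bott-local** if the unit map $F\to\mathbb{GW}\otimes F$ is an equivalence. Theorem B explains the name.

**Theorem A.** *The functors $\mathbb{GW}$ and $\mathrm L^{\langle-\infty\rangle}$ are idempotent for Day convolution. Let $F$ be any functor.*

1. *$\mathbb{GW}\otimes F$ is the initial Bott-local functor under $F$. In particular, $\mathbb{GW}$ is the initial Bott-local functor under $\mathbb S[\mathrm{Pn}]$. Moreover, $F$ is Bott-local if and only if the unit induces an equivalence $\mathrm{nat}(\mathbb{GW},F(C\otimes-))\to F(C)$ for every $C$.*
2. *Let $F$ be lax symmetric monoidal. The space of lax symmetric monoidal transformations $\mathbb{GW}\to F$ is contractible if $F$ is Bott-local, and empty otherwise. The first case occurs if and only if $F$ is additive, Karoubi-invariant, and $1$ lies in the image of*
$$z^*\colon\pi_{-1}F(A)\to\pi_0F(\mathbf 1).$$
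*Here $A$ is one fixed Poincaré ∞-category and $z^*$ is one fixed operation, both constructed in Proposition 3.3.*
3. *Let $F$ be Bott-local and $m,k\in\mathbb Z$. The group of natural homomorphisms $\mathbb{GW}_m\to\pi_kF$ is $\pi_{k-m}F(\mathbf 1)$. Each is induced by a transformation $\Sigma^{k-m}\mathbb{GW}\to F$, unique up to homotopy.*

*Parts 1 and 2 hold for $\mathrm L^{\langle-\infty\rangle}$ after adding bordism invariance to the conditions.*

Every Karoubi-localising functor is Bott-local. The converse fails, even for lax symmetric monoidal functors (Remark 5.1). So parts 1 and 2 strictly extend both universal properties of [IV], and their "only if" statements show that the extension is optimal. Part 3 gives each single group $\mathbb{GW}_m$ a universal property.

For $a\in\mathbb Z$ put
$$\mathrm{GW}^{\langle a\rangle}=\mathbb{GW}\times_{\mathbb K^{hC_2}}(\tau_{\ge a}\mathbb K)^{hC_2},\qquad \mathrm L^{\langle a\rangle}=\mathrm L^{\langle-\infty\rangle}\times_{\mathbb K^{tC_2}}(\tau_{\ge a}\mathbb K)^{tC_2}.$$
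For $a\le0$ these are the decorated theories of [IV, Propositions 3.1.6, 3.1.7]. Also $\mathrm{GW}^{\langle0\rangle}=\mathrm{GW}^\natural$ and $\mathrm{GW}^{\langle-\infty\rangle}=\mathbb{GW}$.

**Theorem B.** *For all $a,b\in\mathbb Z$,*
$$\mathrm{GW}^{\langle a\rangle}\otimes\mathrm{GW}^{\langle b\rangle}\simeq\mathrm{GW}^{\langle a+b\rangle},\qquad \mathrm L^{\langle a\rangle}\otimes\mathrm L^{\langle b\rangle}\simeq\mathrm L^{\langle a+b\rangle}.$$
*There is a map $\beta\colon\mathrm{GW}^\natural\to\mathrm{GW}^{\langle-1\rangle}$ with $\mathbb{GW}\simeq\mathrm{GW}^\natural[\beta^{-1}]$. A functor $F$ is Bott-local if and only if it is additive and Karoubi-invariant and $\beta\otimes F$ is an equivalence.*

The analogues of Theorems A and B hold for stable ∞-categories. Thus $\mathbb K$ is idempotent, and $\tau_{\ge a}\mathbb K\otimes\tau_{\ge b}\mathbb K\simeq\tau_{\ge a+b}\mathbb K$ (Remark 5.2).

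For a Verdier-localising $F$, the paper [IV] builds its Karoubi-localising approximation as the colimit of a decoration tower $F^{\langle-n\rangle}$, and also as the colimit of a Tate tower. It describes and compares the finite stages for $\mathrm K$, $\mathrm{GW}$, $\mathrm L$, $\mathrm K^{hC_2}$ and $\mathrm K^{tC_2}$. We do this for every $F$.

**Theorem C.** *Let $F$ be Verdier-localising. Then*
$$F^{\langle-n\rangle}\simeq\mathrm{GW}^{\langle-n\rangle}\otimes F\qquad(0\le n\le\infty),$$
*compatibly with the transition maps, and the Tate tower of $F$ is equivalent to its decoration tower. There is a functor $\varphi_F$ from $\mathbb Z[C_2]$-modules to spectra, with natural Rothenberg cofibre sequences*
$$F^{\langle-n+1\rangle}(C)\to F^{\langle-n\rangle}(C)\to\Sigma^{-n}\varphi_F(\mathbb K_{-n}C)\qquad(n\ge1).$$

**Theorem D.** *There is an additive Karoubi-invariant functor which has no initial Karoubi-localising functor under it, and no initial bordism invariant Karoubi-localising functor under it.*

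### Method

The key step is to find a class in $\mathbb{GW}_{-1}(A)$ and a class in $\mathrm{GW}_1(\mathrm{Fun}(A,\mathbf 1))$ whose evaluation pairing is $1$. Their product in the other order has degree zero, where $\mathrm{GW}^\natural$ and $\mathbb{GW}$ agree. This product is an idempotent, and its image is the invertible functor.

We construct $A$ from a hermitian version of Grayson's binary complexes [G]. The version for stable ∞-categories is due to Kasprowski–Winges [KW]; see also [RSW, Appendix A]. Lemmas 3.1 and 3.2 are hermitian refinements of results in [KW]. A precursor of our splitting is the natural splitting of $\mathrm K_1$ off a Grothendieck group of binary complexes of fixed length, also in [KW].

## 2. Preliminaries

We use the terminology of [I, II, IV]. We write $\mathrm{nat}$ for the spectrum of natural transformations and $[X,Y]=\pi_0\mathrm{nat}(X,Y)$. Put
$$E=\mathrm{GW}^\natural,\qquad R=\mathbb{GW},$$
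and let $\eta\colon E\to R$ be the canonical map. We use the following known facts.

**(F1) Day convolution** [IV, §A.4]. A functor is *small* if it is left Kan extended from a small subcategory. Functors preserving filtered colimits are small. Small functors form a stable symmetric monoidal ∞-category with small colimits, and it acts on all functors. One has
$$\mathbb S[\mathrm{Map}(D,-)]\otimes G\simeq G(\mathrm{Fun}(D,-)).$$
For small $Q$, the right adjoint of $Q\otimes-$ is $G\mapsto G^Q$, where $G^Q(C)=\mathrm{nat}(Q,G(C\otimes-))$.

**(F2) A smashing criterion** [IV, Propositions 4.1.4, 4.1.5]. Fix a class of cone diagrams in $\mathrm{Cat^p}$ that is stable under all $D\otimes-$ and $\mathrm{Fun}(D,-)$. Call a functor local if it takes these diagrams to limit diagrams. Suppose that local functors are closed under colimits and tensoring with spectra, and that there is a small initial local functor under $\mathbb S[\mathrm{Pn}]$. Then this functor is idempotent, and convolution with it is the reflection onto the local functors. The diagrams defining additivity have the required stability.

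**(F3) Properties of $R$** [IV, 1.2.14, 1.2.16, 4.1.11]. The functor $R$ is Karoubi-localising, is lax symmetric monoidal, and preserves filtered colimits. The cofibre $R/E$ is $(\tau_{\le-1}\mathbb K)^{hC_2}$. In particular, its values have homotopy only in negative degrees.

**(F4) Bordism invariance** [II], [IV, §§1.2, 4.1]. The functor $\mathrm L$ is idempotent, and $\mathrm L\otimes-$ is the reflection onto additive bordism invariant functors. Any such functor $H$ satisfies $H(C^{[1]})\simeq\Sigma H(C)$, where $C^{[1]}$ has the shifted Poincaré structure. Let $G$ be additive and put $G^{\mathrm{hyp}}=G\circ\mathrm{Hyp}$. Then the fibre of $G\to(G^{\mathrm{hyp}})^{hC_2}$ is bordism invariant, and $\mathrm L\otimes(G^{\mathrm{hyp}})^{hC_2}\simeq(G^{\mathrm{hyp}})^{tC_2}$. By the main theorem of [IV], $\mathrm L\otimes R\simeq\mathrm L^{\langle-\infty\rangle}$.

**(F5) Isotropic decomposition** [II, §3.2]. Let $I\subseteq C$ be a full stable subcategory on which the Poincaré structure vanishes and whose inclusion has a right adjoint. Let $I^\perp$ be its orthogonal for the bilinear part, and let $\mathrm{Hlgy}(I)$ be the intersection of $I^\perp$ with its dual. Then every additive functor inverts the canonical Poincaré functor $\mathrm{Hyp}(I)\times\mathrm{Hlgy}(I)\to C$.

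Let $\mathcal A$ be the ∞-category of additive Karoubi-invariant functors.

**Lemma 2.1.** *The functor $E$ is small and idempotent, and $E\otimes-$ is the reflection onto $\mathcal A$. If $F$ is Verdier-localising, then $E\otimes F\simeq F^\natural$.*

*Proof.* If $F$ is Verdier-localising, then $F^\natural$ is additive [IV, 3.1.2, 3.1.3]. It is also the initial Karoubi-invariant functor under $F$ [IV, 1.2.8]. Hence it is the reflection of $F$ into $\mathcal A$. Since $\mathrm{GW}$ is the initial additive functor under $\mathbb S[\mathrm{Pn}]$, it follows that $E$ is the reflection of $\mathbb S[\mathrm{Pn}]$. It preserves filtered colimits, so it is small.

Now apply (F2) to the diagrams defining additivity together with the Karoubi equivalences. The latter are stable under $D\otimes-$ [IV, proof of Lemma 1.2.4]. To check stability under $\mathrm{Fun}(D,-)$, let $C\subseteq C'$ be dense. Then $\mathrm{Fun}(D,C)$ is a full Poincaré subcategory of $\mathrm{Fun}(D,C')$. It is dense, because $g\oplus\Sigma g$ takes values in $C$ for every exact $g\colon D\to C'$, by Thomason's classification of dense subcategories. ∎

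So the small functors in $\mathcal A$ form a symmetric monoidal ∞-category with unit $E$, and $R$ is a commutative algebra in it. Put $h_D=E(\mathrm{Fun}(D,-))$. For $G\in\mathcal A$, (F1) and the Yoneda lemma give
$$\mathrm{nat}(h_D,G)=G(D),\qquad h_D\otimes G=G(\mathrm{Fun}(D,-)),\qquad G^{h_D}=G(D\otimes-).$$
Also $h_{\mathbf 1}=E$ and $h_D\otimes h_{D'}=h_{D\otimes D'}$.

Let $\mathcal P$ be the homotopy category of retracts of the functors $h_D$. It is closed under $\oplus$ and $\otimes$. Idempotents split in $\mathcal P$, because $\mathcal A$ is stable and has countable sums.

**Lemma 2.2.** *For $Q,Q'\in\mathcal P$ and $i\ge0$, the map*
$$[\Sigma^iQ,Q']\to[\Sigma^iQ,R\otimes Q']=[\Sigma^iR\otimes Q,R\otimes Q']_R$$
*is bijective. Here the subscript denotes $R$-linear maps.*

*Proof.* By passing to retracts, we may assume $Q=h_D$ and $Q'=h_{D'}$. The map is then $\pi_i$ of $\eta$ at $\mathrm{Fun}(D',D)$. Apply (F3). ∎

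**Lemma 2.3.** *Let $a,b\colon\mathcal P^{\mathrm{op}}\to\mathrm{Ab}$ preserve finite direct sums. Any family of homomorphisms $a(h_D)\to b(h_D)$ that is natural for Poincaré functors extends uniquely to a natural transformation $a\to b$.*

*Proof.* Since $h_D\simeq h_{D^\natural}$, we may restrict to idempotent complete $D$. Then $[h_D,h_{D'}]=\mathrm{GW}_0(\mathrm{Fun}(D',D))$. This group is generated by Poincaré objects, that is, by Poincaré functors $D'\to D$. So the family is natural for all maps $h_D\to h_{D'}$. It extends uniquely to retracts. ∎

## 3. Hermitian binary complexes

### The construction

Let $V$ be a small stably symmetric monoidal ∞-category in which every object is dualisable. The functor $X\mapsto\hom(X\otimes X,1)^{tC_2}$ is exact. By the Yoneda lemma, the symmetric form $1\otimes1\to1$ defines a map into it from $\hom(-,1)$. Put
$$Ϙ_V(X)=\hom(X\otimes X,1)^{hC_2}\times_{\hom(X\otimes X,1)^{tC_2}}\hom(X,1).$$
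This is the Tate Poincaré structure; compare [I] and [IV, §4.2]. Its bilinear part is $\hom(X\otimes Y,1)$, and its duality is $X\mapsto X^\vee$. For $V=\mathrm{Sp^f}$ it gives $\mathbf 1$.

An exact symmetric monoidal functor preserves duals and the form on $1$. It therefore induces compatible maps on the three terms, and so it refines to a Poincaré functor.

We use two such categories:

* $\mathrm{Fil}$ consists of sequences $\cdots\to X_k\to X_{k+1}\to\cdots$ of finite spectra that are zero for $k\ll0$ and constant for $k\gg0$.
* $\mathrm{Gr}$ consists of finitely supported $\mathbb Z$-graded finite spectra.

Both carry the usual convolution product. The functors
$$\mathrm{gr}\colon\mathrm{Fil}\to\mathrm{Gr},\quad \mathrm{gr}_kX=X_k/X_{k-1},\qquad\text{and}\qquad t=\operatorname{colim}\colon\mathrm{Fil}\to\mathrm{Sp^f}$$
are exact and symmetric monoidal. The *weights* of an object are the degrees in which it, or its associated graded, is non-zero.

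Let $\mathbb S(m)\in\mathrm{Fil}$ be $\mathbb S$ in degrees $\ge m$ and zero below. Then $\hom(\mathbb S(m),X)=X_m$ and $\mathbb S(m)\otimes\mathbb S(m')=\mathbb S(m+m')$. The unit is $\mathbb S(0)$. An object with weights in an interval is built by finitely many shifts and extensions from the $\mathbb S(m)$ with $m$ in that interval. In particular all objects are dualisable, and checking on the $\mathbb S(m)$ gives:

* **(W1)** If $X\in\mathrm{Fil}$ has only negative weights, then $\hom(X,1)=0$.
* **(W2)** If $X\in\mathrm{Fil}$ has only positive weights, then $\hom(X,1)\to\hom(tX,\mathbb S)$ is an equivalence, and $\hom(\mathrm{gr}X,1)=0$.

Form the pullback in $\mathrm{Cat^p}$
$$B=\mathrm{Fil}\times_{\mathrm{Gr}}\mathrm{Fil},$$
with projections $\rho_1,\rho_2$. An object $Z$ is a pair $(X,Y)$ with an equivalence $\mathrm{gr}X\simeq\mathrm{gr}Y$, and
$$Ϙ_B(Z)=Ϙ_{\mathrm{Fil}}(X)\times_{Ϙ_{\mathrm{Gr}}(\mathrm{gr}X)}Ϙ_{\mathrm{Fil}}(Y).$$
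Let $p=(t\rho_1,t\rho_2)\colon B\to\mathbf 1\times\mathbf 1$, and let $A_\infty$ be its kernel.

**Lemma 3.1.** *The sequence $A_\infty\to B\to\mathbf 1\times\mathbf 1$ is a Poincaré–Karoubi sequence.*

*Proof.* The underlying ∞-category of $B$ is symmetric monoidal. Let $Z(m)$ be the tensor product of $Z$ with the diagonal object $(\mathbb S(m),\mathbb S(m))$. The canonical maps $\mathbb S(m+1)\to\mathbb S(m)$ give a tower
$$\cdots\to Z(2)\to Z(1)\to Z$$
whose maps are inverted by $p$.

Fix $Z=(X,Y)$ and $Z'=(X',Y')$. For $m\gg0$, the objects $X(m)$, $Y(m)$, $X(m)\otimes X'^\vee$ and $Y(m)\otimes Y'^\vee$ have only positive weights. By (W2), the terms coming from $\mathrm{Gr}$ vanish in the pullbacks computing $\hom_B$ and $Ϙ_B$, and $p$ induces equivalences
$$\hom_B(Z(m),Z')\simeq\hom(pZ,pZ'),\qquad Ϙ_B(Z(m))\simeq Ϙ_{\mathbf 1\times\mathbf 1}(pZ).\tag{1}$$

Let $q\colon B\to B/A_\infty$ be the Verdier quotient. Its Poincaré structure is the left Kan extension $q_!Ϙ_B$. Let $J\subseteq B_{/Z}$ be the full subcategory of maps inverted by $p$. For any $H\colon B^{\mathrm{op}}\to\mathrm{Sp}$, one has
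$$(q_!H)(qZ)=\operatorname*{colim}_{(Z'\to Z)\in J^{\mathrm{op}}}H(Z').$$
Indeed, both sides preserve colimits in $H$. For $H=\mathbb S[\mathrm{Map}(-,W)]$, this is the usual formula for mapping spaces in a Verdier quotient [NS, Theorem I.3.3].

By (1), $\operatorname{colim}_m\mathrm{Map}_{/Z}(Z(m),Z')$ is contractible for every $Z'\in J$. So the tower is cofinal in $J^{\mathrm{op}}$, and $(q_!H)(qZ)=\operatorname{colim}_mH(Z(m))$.

Apply this to $H=\hom_B(-,Z')$ and to $H=Ϙ_B$. By (1), the functor $B/A_\infty\to\mathbf 1\times\mathbf 1$ is fully faithful, and its source carries the restricted Poincaré structure. Its image contains $(\mathbb S,\mathbb S)$, so it is dense. ∎

Let $\mathrm{Fil}_n$, $\mathrm{Gr}_n$, $B_n$ and $A_n$ be the full Poincaré subcategories of objects with weights in $[-n,n]$. Then $B=\operatorname{colim}B_n$ and $A_\infty=\operatorname{colim}A_n$.

**Lemma 3.2.** *Every additive functor $G$ inverts $\mathrm{gr}\colon\mathrm{Fil}_n\to\mathrm{Gr}_n$.*

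*Proof.* Let $I\subseteq\mathrm{Fil}_n$ and $I'\subseteq\mathrm{Gr}_n$ consist of the objects with only negative weights. The Poincaré structures vanish on them, by (W1) and its evident graded analogue. Both inclusions have right adjoints. For $I$, the adjoint sends $X$ to $k\mapsto X_{\min(k,-1)}$.

We have $\hom(\mathbb S(m)\otimes X,1)=(X^\vee)_m$, and duality negates weights. So $I^\perp$ consists of the objects with weights $\le0$, and $\mathrm{Hlgy}(I)$ consists of those of weight $0$. The same holds for $I'$. Hence $\mathrm{gr}$ induces an equivalence of Poincaré ∞-categories $\mathrm{Hlgy}(I)\to\mathrm{Hlgy}(I')$.

Both $I$ and $I'$ are built from $n$ copies of $\mathrm{Sp^f}$, one for each weight, by split Verdier sequences. The functor $\mathrm{gr}$ respects these sequences and is an equivalence on each copy. Since $G\circ\mathrm{Hyp}$ is additive, it inverts $I\to I'$. Now apply (F5) to $I$ and to $I'$. ∎

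### Two classes with pairing 1

**Proposition 3.3.** *For $n$ large and $A=A_n$, there are maps*
$$\Sigma E\xrightarrow{\ z\ }h_A\xrightarrow{\ x\ }\Sigma R\qquad\text{with}\qquad xz\simeq\Sigma\eta.$$

*Proof.* Consider the cofibre sequences
$$h_{\mathbf 1\times\mathbf 1}\xrightarrow{p^*}h_{B_n}\to M_n\xrightarrow{\partial}\Sigma h_{\mathbf 1\times\mathbf 1}.$$
Since $p$ vanishes on $A_n$, we get maps $j\colon M_n\to h_{A_n}$, compatible as $n$ varies. Applying $\mathrm{nat}(-,R)$ to $j$ gives the canonical map
$$R(A_n)\to\operatorname{fib}\big(R(B_n)\to R(\mathbf 1\times\mathbf 1)\big).$$
By Lemma 3.1 and (F3), this becomes an equivalence in the colimit over $n$.

Let $y\colon h_{\mathbf 1\times\mathbf 1}\to R$ be the class $(1,0)\in\pi_0R(\mathbf 1\times\mathbf 1)$. The classes $\Sigma y\circ\partial\in[M_n,\Sigma R]$ are compatible in $n$. So for $n$ large there is $x\colon h_{A_n}\to\Sigma R$ with $xj\simeq\Sigma y\circ\partial$. Fix such an $n$.

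Let $\delta=\mathrm{pr}_1^*-\mathrm{pr}_2^*\colon E=h_{\mathbf 1}\to h_{\mathbf 1\times\mathbf 1}$. Then $y\delta\simeq\eta$. By Lemma 3.2, the map $\mathrm{gr}^*\colon h_{\mathrm{Gr}_n}\to h_{\mathrm{Fil}_n}$ is an equivalence. Since $\mathrm{gr}\,\rho_1\simeq\mathrm{gr}\,\rho_2$, the two maps $\rho_1^*,\rho_2^*\colon h_{\mathrm{Fil}_n}\to h_{B_n}$ are homotopic. Hence
$$p^*\delta\simeq(\rho_1^*-\rho_2^*)\,t^*\simeq0.$$
So there is $r\colon\Sigma E\to M_n$ with $\partial r\simeq\Sigma\delta$. Put $z=jr$. Then
$$xz\simeq\Sigma y\circ\partial\circ r\simeq\Sigma(y\delta)\simeq\Sigma\eta.\qquad∎$$

For $F\in\mathcal A$, precomposition with $z$ gives the operation $z^*\colon\pi_{-1}F(A)\to\pi_0F(\mathbf 1)$ of Theorem A.

## 4. The Bott element

**Proposition 4.1.** *There is a summand $U$ of $h_A$ with the following properties.*

1. *The map $z$ factors through a map $\Sigma E\to U$ that becomes an equivalence after tensoring with $R$.*
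2. *There is $U'\in\mathcal P$ with $U\otimes U'\simeq E$.*

*Proof.* (1) Let $\bar x\colon R\otimes h_A\to\Sigma R$ be the $R$-linear extension of $x$. Then $\bar x\circ(R\otimes z)\simeq\mathrm{id}$, so $(R\otimes z)\circ\bar x$ is idempotent. By Lemma 2.2, it equals $R\otimes e$ for a unique idempotent $e\in[h_A,h_A]$. Lemma 2.2 with $i=1$ gives $ez\simeq z$.

Let $U$ be the image of $e$. Then $z$ factors through $U$, and $R\otimes z$ identifies $\Sigma R$ with the image $R\otimes U$ of $R\otimes e$.

(2) Put $A'=\mathrm{Fun}(A,\mathbf 1)$. The class $z\in\pi_1h_A(\mathbf 1)=\pi_1E(A')$ also defines a map $z'\colon\Sigma h_{A'}\to E$. The identity of $A'$ is a class in
$$\pi_0h_{A'}(A')=\pi_0(h_{A'}\otimes h_A)(\mathbf 1),$$
and so it defines a map $u\colon E\to h_{A'}\otimes h_A$. By the Yoneda lemma, $z\simeq(z'\otimes h_A)\circ\Sigma u$. Therefore
$$\Sigma\eta\simeq x\circ(z'\otimes h_A)\circ\Sigma u\simeq(z'\otimes\Sigma R)\circ(\Sigma h_{A'}\otimes x)\circ\Sigma u.$$
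So the generator of the free module $\Sigma R$ lifts along the $R$-linear map
$$z'\otimes\Sigma R\colon\Sigma h_{A'}\otimes\Sigma R\to\Sigma R.$$
This map therefore has an $R$-linear section. Thus $\Sigma^{-1}R$ is an $R$-linear retract of $R\otimes h_{A'}$.

Lifting the idempotent as in (1), we find a summand $U'$ of $h_{A'}$ with $R\otimes U'\simeq\Sigma^{-1}R$. Then $R\otimes U\otimes U'\simeq\Sigma R\otimes U'\simeq R$ as $R$-modules. By Lemma 2.2, $R\otimes-$ is fully faithful on $\mathcal P$. Hence $U\otimes U'\simeq E$. ∎

Put $P=\Sigma^{-1}U$, and let $\beta\colon E\to P$ be the desuspension of the map in (1). The tensor powers $U^n$ and $P^n=\Sigma^{-n}U^n$ are defined for all $n\in\mathbb Z$, and $U^n\in\mathcal P$.

Let $\beta_n=P^n\otimes\beta\colon P^n\to P^{n+1}$. Each $R\otimes\beta_n$ is an equivalence. These equivalences identify every $R\otimes P^n$ with $R$, and so we get compatible maps
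$$\xi_n\colon P^n\to R\otimes P^n\simeq R,\qquad\xi_0=\eta.$$
The cofibre of $\xi_n$ is $\Sigma^{-n}(R/E)\otimes U^n$. This is a retract of $\Sigma^{-n}(R/E)(\mathrm{Fun}(D,-))$ for some $D$. By (F3),
$$\pi_i\operatorname{cof}(\xi_n)(C)=0\qquad\text{for all }C\text{ and all }i\ge-n.\tag{2}$$

**Corollary 4.2.** *One has $R\simeq\operatorname{colim}(E\to P\to P^2\to\cdots)=E[\beta^{-1}]$. The functors $R$ and $\mathrm L^{\langle-\infty\rangle}$ are idempotent.*

*Proof.* The first claim follows from (2). It shows that $R\otimes\eta\colon R\to R\otimes R$ is the infinite composite of the equivalences $R\otimes\beta_n$. Since $R\otimes E\simeq R$, the functor $R$ is idempotent. By (F4), $\mathrm L^{\langle-\infty\rangle}\simeq\mathrm L\otimes R$ is a product of two idempotents. ∎

**Proof of Theorem B.** We first show that $P^n\simeq\mathrm{GW}^{\langle-n\rangle}$ over $R$, for all $n\in\mathbb Z$.

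Since $\mathrm{Fun}(D,\mathrm{Hyp}\,C)\simeq\mathrm{Hyp}\,\mathrm{Fun}(D,C)$, the spectrum $h_D^{\mathrm{hyp}}(C)=\mathrm K(\mathrm{Fun}(D,C)^\natural)$ is connective. So $(P^n)^{\mathrm{hyp}}$ has $(-n)$-connective values. By (2), $\xi_n$ identifies it with $\tau_{\ge-n}\mathbb K$.

Next we use an argument from [IV, Theorem 1.1.3]. Put $G=\operatorname{cof}(\xi_n)$, and let $H$ be the fibre of $G\to(G^{\mathrm{hyp}})^{hC_2}$. By (2), the values of $H$ are uniformly bounded above. By (F4), $H(C^{[k]})\simeq\Sigma^kH(C)$ for all $k$. Hence $H=0$, which says that
$$P^n\simeq R\times_{\mathbb K^{hC_2}}(\tau_{\ge-n}\mathbb K)^{hC_2}=\mathrm{GW}^{\langle-n\rangle}.$$
Tensoring this pullback with $\mathrm L$ gives $\mathrm L\otimes P^n\simeq\mathrm L^{\langle-n\rangle}$, by (F4). Both product formulas follow, since $\mathrm L\otimes\mathrm L\simeq\mathrm L$.

For any $F$, the functor $R\otimes F$ lies in $\mathcal A$, and $\beta$ acts invertibly on it. Conversely, suppose that $F\in\mathcal A$ and that $\beta\otimes F$ is an equivalence. Then $F\to\operatorname{colim}_nP^n\otimes F=R\otimes F$ is an equivalence. ∎

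## 5. Proof of Theorem A

Idempotence is Corollary 4.2. We use its standard consequences, which are proved for the Day convolution operad in [IV, §§A.2–A.3]:

* $R\otimes-$ is the reflection onto the Bott-local functors.
* A functor admits an $R$-module structure if and only if it is Bott-local.
* $R$ has a unique commutative algebra structure extending its unit, and it is initial among Bott-local commutative algebras.

**Part 1.** It remains to prove the last assertion. The stated condition says that $F^R\to F$ is an equivalence. By adjunction, this means that $\mathrm{nat}(R\otimes G,F)\to\mathrm{nat}(G,F)$ is an equivalence for all $G$. That is the condition for $F$ to be local for the reflection $R\otimes-$.

**Part 2.** Lax symmetric monoidal functors are the commutative algebras for Day convolution. If $F$ is Bott-local, the space of algebra maps $R\to F$ is contractible. If there is any algebra map $R\to F$, then $F$ is an $R$-module, and hence Bott-local. In that case $F\in\mathcal A$, and $z^*$ sends the image of $x$ to $1$.

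Conversely, suppose that $F\in\mathcal A$ and that $1$ lies in the image of $z^*$. Then the unit $E\to F$ factors through $\Sigma^{-1}z$. By Proposition 4.1(1), it therefore factors as $w\beta$ for some $w\colon P\to F$. Multiplication by $w$ gives a map $s\colon P\otimes F\to F$ with $s\circ(\beta\otimes F)\simeq\mathrm{id}$.

The maps $\beta\otimes P$ and $P\otimes\beta$ agree after precomposition with $\beta$. So they agree after tensoring with $R$. As $[P,P^2]=[\Sigma U,U^2]$, they are homotopic by Lemma 2.2. Thus
$$(\beta\otimes F)\circ s\simeq(P\otimes s)\circ(\beta\otimes P\otimes F)\simeq(P\otimes s)\circ(P\otimes\beta\otimes F)\simeq\mathrm{id}.$$
So $\beta\otimes F$ is an equivalence, and $F$ is Bott-local by Theorem B.

**Part 3.** Put $Q=U^{-m}=\Sigma^{-m}P^{-m}\in\mathcal P$. By (2), $\xi_{-m}$ induces an isomorphism $\pi_0Q\cong\mathbb{GW}_m$. Apply Lemma 2.3 to $[-,Q]$ and $[\Sigma^k(-),F]$, and then apply the Yoneda lemma in $\mathcal P$. This identifies the group of natural homomorphisms $\pi_0Q\to\pi_kF$ with $[\Sigma^kQ,F]$.

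By idempotence, $R\otimes\xi_{-m}$ is an equivalence. Since $F$ is Bott-local,
$$[\Sigma^kQ,F]=[\Sigma^{k-m}P^{-m},F]\cong[\Sigma^{k-m}R,F]\cong\pi_{k-m}F(\mathbf 1).$$

**L-theory.** A functor is local for the idempotent $\mathrm L\otimes R$ if and only if it is local for both factors. This means that it is Bott-local and bordism invariant. The formal arguments for parts 1 and 2 now apply to $\mathrm L\otimes R$. ∎

**Remark 5.1.** If $F$ is Karoubi-localising, then so is each $F(C\otimes-)$ [IV, Lemma 1.2.4]. The universal property of [IV] and Theorem A(1) then show that $F$ is Bott-local.

On the other hand, let $D=(\mathcal D^{\mathrm p}(\mathbb Q),Ϙ^{\mathrm s})$. The functor $N=R\otimes h_D$ is Bott-local, but it is not Karoubi-localising [IV, Remark 4.1.12]. The trivial square-zero extension $R\oplus N$ is a lax symmetric monoidal example.

**Remark 5.2.** For stable ∞-categories, take $E=\tau_{\ge0}\mathbb K$ and $R=\mathbb K$, and forget all Poincaré structures. Facts (F1) and (F2) hold in this setting; see [IV, Corollary 4.1.20]. In (F3) one has $R/E=\tau_{\le-1}\mathbb K$. Lemma 3.2 follows directly from the decomposition by weights. The equivalence $P^n\simeq\tau_{\ge-n}\mathbb K$ follows from (2) and the connectivity of the $h_D$. The other proofs of the statements about $E$ and $R$ in §§2–5 are unchanged.

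## 6. Proof of Theorem C

Fix a Verdier-localising functor $F$. Let $C_{\min}\subseteq C$ be the dense subcategory of objects with trivial class in $\mathrm K_0$. By Thomason's classification, $C_{\min}=(C^\natural)_{\min}$.

### The Rothenberg sequences

**Lemma 6.1.** *There is a functor $\varphi_F$ from $\mathbb Z[C_2]$-modules to spectra that preserves finite direct sums, with a natural cofibre sequence*
$$F(C_{\min})\to F(C)\to\varphi_F(\mathrm K_0C).$$
*The functor $\Phi=\varphi_F\circ\mathbb K_0$ lies in $\mathcal A$.*

*Proof.* Let $\pi\colon\mathrm K_0D\to M$ be an equivariant surjection. Let $D^\pi\subseteq D$ be the dense subcategory of objects $d$ with $\pi[d]=0$. Put
$$\Psi(D,\pi)=\operatorname{cof}\big(F(D^\pi)\to F(D)\big).$$

Given a second surjection $\pi'\colon\mathrm K_0D'\to M$, let $D''\subseteq D\times D'$ be the dense subcategory of pairs with $\pi[d]=\pi'[d']$. This common value defines a surjection $\pi''\colon\mathrm K_0D''\to M$.

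The projection $D''\to D$ is a Poincaré–Karoubi projection. It is essentially surjective, since every class in $\mathrm K_0D'$ is the class of an object. So it is a Poincaré–Verdier projection. The preimage of $D^\pi$ is $(D'')^{\pi''}$, and $F$ takes the resulting Poincaré–Verdier square to a cartesian square. The same holds for $D'$. We obtain natural equivalences
$$\Psi(D,\pi)\xleftarrow{\ \simeq\ }\Psi(D'',\pi'')\xrightarrow{\ \simeq\ }\Psi(D',\pi').$$

Now take $D'=\mathrm{Hyp}(\bigoplus_M\mathrm{Sp^f})$, with the canonical surjection from $\mathrm K_0D'=\mathbb Z[C_2]\otimes\mathbb Z[M]$ to $M$. This choice is functorial in $M$. Define $\varphi_F(M)=\Psi(D',\pi')$. Then $\Psi(D,\pi)\simeq\varphi_F(M)$ naturally, and the case $\pi=\mathrm{id}$ is the required sequence. Since $\Psi$ preserves finite products, so does $\varphi_F$.

Finally, $\Phi$ is the cofibre of $F((-)_{\min})\to F^\natural$. So it suffices to show that $(-)_{\min}$ preserves split Poincaré–Verdier squares. The functor $\mathrm K_0$ takes such a square to a pullback of groups, so the square of minimal subcategories is again cartesian. The adjoints of the projections are exact, so they restrict to the minimal subcategories. ∎

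Recall the decoration operator $\mathcal T$ of [IV, §3.1]. The spectrum $\mathcal TG(C)$ is the cofibre of the map between the horizontal fibres in
$$\begin{array}{ccc}G(\mathrm{Hyp}\,C)&\to&G(\mathrm{Hyp}(C_{\mathrm B\mathbb N}))\\ \downarrow&&\downarrow\\ G(C)&\to&G(C_{\mathrm B\mathbb Z}).\end{array}\tag{3}$$
This square is obtained by applying $G(C\otimes-)$ to a fixed square whose horizontal maps have retractions. The assembly map for $\mathrm B\mathbb Z$ defines a map $G\to\mathcal TG$. We use the following results of [IV].

* One has $\mathcal TF\simeq F^\natural$ under $F$, and $F^{\langle-n\rangle}=\mathcal T^{n+1}F$ (Definition 3.1.1 and Proposition 3.1.3).
* The transition map $F^{\langle-n+1\rangle}\to F^{\langle-n\rangle}$ is equivalent to $\mathcal T^n(F\to F^\natural)$ (Construction 3.2.7).
* The colimit $F^{\langle-\infty\rangle}$ is Karoubi-localising (Corollary 3.2.9).
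* Let $G$ be Karoubi-localising, with any stable target. Then assembly and the right vertical map of (3) give an equivalence $G(C_{\mathrm B\mathbb Z})\simeq G(C)\oplus\Sigma G(C)\oplus \mathrm NG^{\mathrm{hyp}}(C)$. The last term is the cofibre of the top row of (3). This is the circle decomposition (Theorem 2.1.5).

The maps $C\to C_{\mathrm B\mathbb N}$ and $C\to C_{\mathrm B\mathbb Z}$ are isomorphisms on $\mathrm K_0$, because they have retractions and their images generate. So $\mathcal T(\varphi_F\circ\mathrm K_0)=0$. By Lemma 6.1, $F^\natural/F$ is the cofibre of $\varphi_F\circ\mathrm K_0\to\Phi$. Hence
$$\operatorname{cof}\big(F^{\langle-n+1\rangle}\to F^{\langle-n\rangle}\big)\simeq\mathcal T^n\Phi\qquad(n\ge1).\tag{4}$$

Apply the circle decomposition to $\mathbb K$ with its $C_2$-action, take $\pi_j$, and apply $\varphi_F$. Since $\varphi_F$ preserves direct sums, we get
$$\mathcal T(\varphi_F\circ\mathbb K_j)\simeq\Sigma^{-1}\varphi_F\circ\mathbb K_{j-1}.$$
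Together with (4), this gives the Rothenberg sequences.

### Identifying the towers

**Lemma 6.2.** *Let $\gamma\colon Q\to Q'$ be a map in $\mathcal P$. Suppose that $G^\gamma\colon G^{Q'}\to G^Q$ is an equivalence for every Karoubi-localising $G$. Then it is an equivalence for $G=P^n\otimes F^\natural$, for all $n$.*

*Proof.* Let $\mathcal G\subseteq\mathcal A$ consist of the functors $G$ for which $G^\gamma$ is an equivalence. On $\mathcal A$, cotensoring with an object of $\mathcal P$ is a retract of precomposition with some $D\otimes-$. So $\mathcal G$ is stable and closed under colimits. Cotensors commute with each other. Hence $\mathcal G$ is also closed under $\mathcal T$, and under $G\mapsto P^n\otimes G=G^{P^{-n}}$.

We claim that $\Phi\in\mathcal G$. Fix $C$ and $i$, and consider the two functors on $\mathcal P^{\mathrm{op}}$
$$X\mapsto\pi_i\Phi^X(C),\qquad X\mapsto\pi_i\varphi_F\big(\pi_0\mathbb K^X(C)\big).$$
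Both preserve finite direct sums. At $X=h_D$, both are $\pi_i\varphi_F(\mathbb K_0(C\otimes D))$, naturally in $D$. So they are isomorphic by Lemma 2.3. The second inverts $\gamma$, because $\mathbb K$ is Karoubi-localising. This proves the claim.

By (4), it follows that $F^{\langle-\infty\rangle}/F^\natural\in\mathcal G$. Also $F^{\langle-\infty\rangle}\in\mathcal G$, since it is Karoubi-localising. So $F^\natural\in\mathcal G$, and hence $P^n\otimes F^\natural\in\mathcal G$. ∎

For $G\in\mathcal A$, the cofibres of the bottom and top rows of (3) are $G^{Q_1}$ and $G^{Q_2}$, where
$$Q_1=\operatorname{fib}\big(h_{\mathbf 1_{\mathrm B\mathbb Z}}\to h_{\mathbf 1}\big),\qquad Q_2=\operatorname{fib}\big(h_{\mathrm{Hyp}(\mathrm{Sp}^{\mathrm f}_{\mathrm B\mathbb N})}\to h_{\mathrm{Hyp}(\mathrm{Sp^f})}\big).$$
Both lie in $\mathcal P$, since the displayed maps split. The vertical maps of (3) come from a map $\nu\colon Q_1\to Q_2$. The reduced assembly map $\Sigma G\to G^{Q_1}$ comes from a map $\alpha\colon Q_1\to\Sigma^{-1}E$. Thus
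$$\mathcal TG=\Sigma^{-1}\operatorname{cof}\big(G^\nu\colon G^{Q_2}\to G^{Q_1}\big),$$
and the map $G\to\mathcal TG$ is induced by $\alpha$.

By Lemma 2.2, the map $\beta_{-1}\colon P^{-1}=\Sigma U^{-1}\to E$ induces a bijection $[Q_1,U^{-1}]\cong[\Sigma Q_1,E]$. So $\alpha\simeq\Sigma^{-1}\beta_{-1}\circ c$ for some $c\colon Q_1\to U^{-1}$. Put
$$\gamma=(c,\nu)\colon Q_1\to U^{-1}\oplus Q_2.$$

The map $\beta_{-1}$ is dual to $\beta$, so $G^{\beta_{-1}}$ is $\beta\otimes G\colon G\to P\otimes G$. If $G$ is Karoubi-localising, this is an equivalence by Remark 5.1. The circle decomposition then says that $G^\gamma$ is an equivalence.

By Lemma 6.2, $G^\gamma$ is therefore an equivalence for $G=P^n\otimes F^\natural$. For these $G$, the composite
$$P\otimes G=\Sigma^{-1}G^{U^{-1}}\xrightarrow{\ c\ }\Sigma^{-1}G^{Q_1}\to\mathcal TG$$
is an equivalence under $G$. Induction from $F^{\langle0\rangle}=F^\natural=E\otimes F$ identifies the decoration tower with the tower $P^n\otimes F=\mathrm{GW}^{\langle-n\rangle}\otimes F$. Here we use the homotopy $\beta\otimes P\simeq P\otimes\beta$ from §5. Passing to the colimit gives the case $n=\infty$.

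The Tate tower iterates the operator
$$\mathcal T'G=\operatorname{fib}\big(G(\mathrm{Latt}\otimes-)\to G(\mathrm{Tate}\otimes-)\big).$$
Here $\mathbf 1\to\mathrm{Latt}\to\mathrm{Tate}$ is a Poincaré–Verdier sequence whose middle term has an Eilenberg swindle. One has $\mathcal T'F\simeq F^\natural$, and $G\to\mathcal T'G$ is an equivalence for Karoubi-localising $G$ [IV, Example 3.2.4, Lemma 3.2.6]. For $G\in\mathcal A$, the swindle gives $\mathcal T'G=\Sigma^{-1}G^{h_{\mathrm{Tate}}}$. So the preceding argument applies with $Q_1=h_{\mathrm{Tate}}$ and $Q_2=0$. It identifies the Tate tower with the same tower $P^n\otimes F$. ∎

## 7. Proof of Theorem D

Let $\lambda$ be an infinite cardinal. Carry out the construction in the proof of [IV, Proposition 1.2.3] with $\lambda^+$ in place of $\omega_1$. This gives a Poincaré–Verdier sequence
$$\mathbf 1\to\mathrm{Latt}_\lambda\to\mathrm{Tate}_\lambda.$$
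Its middle term is the pairings category of the ∞-category $\mathrm{Sp}^{\lambda^+}$ of $\lambda^+$-compact spectra, and it has an Eilenberg swindle. Hence
$$G(\mathrm{Tate}_\lambda)\simeq\Sigma G(\mathbf 1),\tag{5}$$
naturally in Karoubi-localising functors $G$.

Fix $C$, and let $\lambda$ exceed the cardinality of $\pi_0\hom(c,c)$ for every $c\in C$. Then every exact functor $f$ from $\mathrm{Sp}^{\lambda^+}$, or from its opposite, to $C$ is zero. Indeed, if $f(X)\ne0$, the coordinate projections give $\lambda$ distinct idempotents on $f(\bigoplus_\lambda X)$.

The stable ∞-category $\mathrm{Latt}_\lambda$ is generated by a copy of $\mathrm{Sp}^{\lambda^+}$ and a copy of its opposite. So $\mathrm{Fun}(\mathrm{Tate}_\lambda,C)=0$, and $h_{\mathrm{Tate}_\lambda}(C)=0$. Thus the sum
$$F=\bigoplus_\lambda h_{\mathrm{Tate}_\lambda},$$
taken over all small infinite cardinals, is a small sum at each $C$. It defines a functor in $\mathcal A$.

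Suppose that $F\to G$ is initial among maps to Karoubi-localising functors, or among maps to bordism invariant ones. The projections of $F$ onto its summands extend to pairwise orthogonal idempotents $e_\lambda$ of $G$. Let $u_\lambda\in\pi_0G(\mathrm{Tate}_\lambda)$ be the image of the identity class of the summand $h_{\mathrm{Tate}_\lambda}$. Then $e_\lambda u_\lambda=u_\lambda$.

We claim that $u_\lambda\ne0$. The functor $H=\Sigma^{-1}\mathrm L^{\langle-\infty\rangle}$ is Karoubi-localising and bordism invariant. By (5) and [IV, Corollary 1.2.15 and §4.2],
$$\pi_0H(\mathrm{Tate}_\lambda)\cong\mathrm L_0(\mathbf 1)\cong\mathbb Z[e]/(e^2-8e)\neq0.$$
So some map $F\to H$ sends the identity class to a non-zero element. This map factors through $G$, which proves the claim.

By (5), every $e_\lambda$ therefore acts non-trivially on $\pi_{-1}G(\mathbf 1)$. Non-zero orthogonal idempotents are distinct. So this small abelian group has a distinct endomorphism for every small infinite cardinal, which is impossible. ∎

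## References

* **[I]** B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories I: Foundations*, Selecta Math. 29 (2023), article 10.
* **[II]** The same authors, *Hermitian K-theory for stable ∞-categories II: Cobordism categories and additivity*, Acta Math. 235 (2025), 149–400.
* **[IV]** The same authors, *Hermitian K-theory for stable ∞-categories IV: Karoubi–Grothendieck–Witt theory*, arXiv:2611.13248.
* **[BGT]** A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013), 733–838.
* **[E]** A. Efimov, *Rigidity of the category of localizing motives*, arXiv:2510.17010.
* **[G]** D. Grayson, *Algebraic K-theory via binary complexes*, J. Amer. Math. Soc. 25 (2012), 1149–1167.
* **[HSV]** H. Heine, M. Spitzweck, P. Verdugo, *A multiplicative universal property for real algebraic K-theory*, arXiv:2609.26741.
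* **[KW]** D. Kasprowski, C. Winges, *Algebraic K-theory of stable ∞-categories via binary complexes*, arXiv:1805.06175.
* **[NS]** T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018), 203–409.
* **[RSW]** M. Ramzi, V. Sosnilo, C. Winges, *Every motive is the motive of a stable ∞-category*, arXiv:2503.11338.
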